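\documentclass[oneside]{amsart}
\usepackage{enumerate,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Cset}{2^\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\subs}{\subseteq}
\newcommand{\sups}{\supseteq}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\si}{$\sigma$\nobreakdash-}
\newcommand{\MM}{\mathcal M}
\newcommand{\EE}{\mathcal E}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\smz}{\ensuremath{\boldsymbol{\mathsf{Smz}}}}
\newcommand{\ssmz}{\ensuremath{\boldsymbol{\mathsf{Smz}}^\sharp}}
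\newcommand{\Implies}{\ensuremath{\Rightarrow}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cov}{\mathsf{cov}}
\newenvironment{enum}{\begin{enumerate}[\rm(i)]}{\end{enumerate}}

\begin{document}
\title[Sharp measure zero in arbitrary Polish groups]
{Sharp measure zero and meager-additive sets\\ in arbitrary Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a subset of an arbitrary Polish group is meager-additive if and
only if it has sharp measure zero in a complete metric. This was known for
locally compact groups with an invariant metric. The same construction shows
that, under the Continuum Hypothesis, the Galvin--Mycielski--Solovay Theorem
fails in every Polish group that is not locally compact. In all locally compact
Polish groups, we also prove that $\EE$-additive and meager-additive sets
coincide, and that null-additive sets have strict measure zero and are thus
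meager-additive.
\end{abstract}
\maketitle

\section{Introduction}

A metric space has \emph{strong measure zero} (\smz), a notion due to
Borel~\cite{Borel}, if every sequence $\seq{\eps_n}$ of positive numbers bounds
the diameters of the members of some cover $\seq{U_n}$ of the space. This paper
is about the extent to which this property and its two strengthenings can be
recognized from the multiplication in a Polish group.

\subsection*{Galvin--Mycielski--Solovay Theorem}

The model result is that of Galvin, Mycielski and Solovay~\cite{GMS}: the \smz{}
subsets of the line are the sets $X$ such that $X+M\neq\mathbb R$ whenever $M$
is meager. Say that the \emph{Galvin--Mycielski--Solovay Theorem holds} in a
Polish group $\G$ if the sets that are \smz{} in a left-invariant metric are
exactly the sets $X$ such that $XM\neq\G$ for all meager $M$.
Kysiak~\cite{Kysiak} and Fremlin~\cite{Fremlin} proved that it holds in all
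locally compact Polish groups.

\subsection*{Meager-additive sets}

A set $X\subs\G$ is \emph{meager-additive} if $XM$ is meager for all meager
$M\subs\G$. If $\G$ is locally compact, let $\EE$ be the \si ideal generated by
closed Haar null sets, and call $X$ \emph{$\EE$-additive} if $XE\in\EE$ for all
$E\in\EE$. Zindulka introduced \emph{sharp measure zero} (\ssmz, see
Section~\ref{sec:ssmz}) and, building on work of Shelah~\cite{Shelah} and
Pawlikowski~\cite{Paw}, proved the following.

\begin{thm}[{\cite[Theorems 5.1 and 5.2]{Z19}}]\label{thm:Z}
In $\Cset$, the \ssmz{} sets, the meager-additive sets and the $\EE$-additive
sets are the same.
\end{thm}

He asked in~\cite[Section 6]{Z19} in which Polish groups the first two classes
agree. In~\cite{Z22} he proved that \ssmz{} sets are meager-additive if the
group is locally compact, and that meager-additive sets are \ssmz{} if the group
has a two-sided invariant metric. So the classes agree in groups with both
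properties. Whether they can differ in groups that are not locally compact was
left open there; see also the survey~\cite{HZi}. Our main theorem removes both
hypotheses.

\begin{thm}\label{thm:A}
A subset of a Polish group is meager-additive if and only if it is \ssmz{} in
some (equivalently, every) complete compatible metric.
\end{thm}

Consequences include:
\begin{itemize}
\item left and right meager-additivity are the same in every Polish group,
\item every meager-additive set is contained in a \si compact set,
\item meager-additive sets are preserved by cartesian products and by all
continuous mappings between Polish groups.
\end{itemize}
The choice of metric is the right one. Under the Continuum Hypothesis, a
left-invariant metric can be used in Theorem~\ref{thm:A} only if it is complete
(Proposition~\ref{cli}).

\subsection*{Beyond locally compact groups}

Strong measure zero behaves differently. Hru\v s\'ak, Wohofsky and
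Zindulka~\cite{HWZ} showed that the Galvin--Mycielski--Solovay Theorem
consistently fails in $\mathbb Z^\omega$. Hru\v s\'ak and Zapletal~\cite{HZa}
showed that under the Continuum Hypothesis it fails in every non-locally compact
Polish group that has an invariant metric or is a closed subgroup of $S_\infty$.
The conjecture (see~\cite[Section 3]{HZi}) has been that no such restriction is
needed. The nowhere dense set that we build for Theorem~\ref{thm:A} confirms it.

\begin{thm}\label{thm:B}
Assume the Continuum Hypothesis, or just $\cov(\MM)=\mathfrak c$. The
Galvin--Mycielski--Solovay Theorem holds in a Polish group if and only if the
group is locally compact.
\end{thm}

\subsection*{Haar measure}

The second half of Theorem~\ref{thm:Z} also holds wherever it makes sense.

\begin{thm}\label{thm:C}
A subset of a locally compact Polish group is $\EE$-additive if and only if it
is \ssmz{}, hence if and only if it is meager-additive.
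\end{thm}

A set $X$ is \emph{null-additive} if $XN$ is Haar null for all Haar null $N$.
Zindulka~\cite{Z26} recently proved that in locally compact Polish groups the
sets of \emph{strict measure zero} (see Section~\ref{sec:haar}) are
null-additive. He obtained the converse for $\Cset$, Euclidean spaces, tori and
their finite products, and asked whether it holds in general. The lemma behind
Theorem~\ref{thm:C} shows that it does.

\begin{thm}\label{thm:D}
A subset of a locally compact Polish group is null-additive if and only if it
has strict measure zero. Every null-additive subset of such a group is
meager-additive.
\end{thm}

For $\Cset$, the last statement is Shelah's theorem~\cite{Shelah}.

\medskip
Throughout, $\G$ is a Polish group with a left-invariant compatible metric $d$.
We put $\norm g=d(1,g)$, so that $d(x,y)=\norm{x^{-1}y}$, and we let
$\rho(x,y)=\norm{xy^{-1}}$ be the corresponding right-invariant metric. The
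metric $d+\rho$ is complete~\cite[Corollary 1.2.2]{BK}. In particular, a set that
is totally bounded in both $d$ and $\rho$ has compact closure. We write
$B(r)=\{g:\norm g\leq r\}$ and $B(x,r)=xB(r)$. The letters $\eps$ and $\del$
without a subscript usually denote sequences of positive numbers, and $\abs A$ is
the cardinality of $A$.

\section{Sharp measure zero}\label{sec:ssmz}

In this section we put sharp measure zero in the form in which we use it. We take
the characterization in~\cite[Theorem 3.11]{Z19} as the definition.

\begin{defn}
A separable metric space $X$ is \ssmz{} if for every $\eps$ there are sets $U_n$
with $\diam U_n\leq\eps_n$ and a partition of $\omega$ into consecutive finite
intervals $I_j$ such that each $x\in X$ belongs to $\bigcup_{n\in I_j}U_n$ for
all but finitely many $j$.

A set $L$ in a metric space is \emph{$\eps$-small} if for every $k$ there are
$l>k$ and a cover $\{E_n:k\leq n<l\}$ of $L$ with $\diam E_n\leq\eps_n$. Some of
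the sets $E_n$ may be empty.
\end{defn}

\begin{lem}\label{small}
\begin{enum}
\item $X$ is \ssmz{} if and only if, for every $\eps$, it is a countable union
of $\eps$-small sets.
\item The closure of an $\eps$-small set is $\eps$-small. If $\eps_n\to0$, then
$\eps$-small sets are totally bounded.
\item For every $\eps$ and every sequence $\seq{m_n}$ of positive integers there
is $\del$ with the following property. Suppose that for infinitely many $k$
there is $l>k$ such that $L\subs\bigcup_{k\leq n<l}Z_n$, where $Z_n$ is a union
of at most $m_n$ sets of diameter at most $\del_n$. Then $L$ is $\eps$-small.
\end{enum}
\end{lem}
\begin{proof}
(i) If $U_n$ and $I_j$ are as in the definition, then the sets
$\bigcap_{j\geq i}\bigcup_{n\in I_j}U_n$ are $\eps$-small and cover $X$.
Conversely, finite unions of $\eps$-small sets are $\eps$-small, so we may write
$X$ as an increasing union of $\eps$-small sets $X_j$. Cover $X_0$ using indices
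from an initial interval $I_0$, then $X_1$ using indices from the next interval
$I_1$, and so on.

(ii) is clear.

(iii) Split $\omega$ into consecutive intervals $J_n$ of length $m_n$ and put
$\del_n=\min\{\eps_i:i\in J_n\}$. Enumerate the sets that make up $Z_n$ by the
elements of $J_n$, and note that $\min J_k\geq k$.
\end{proof}

By (i), \ssmz{} is preserved by subsets, countable unions and uniformly
continuous mappings. The next fact is essentially in~\cite[Section 2]{Z22}.

\begin{prop}\label{metric}
For a subset $X$ of a Polish space, the following are equivalent.
\begin{enum}
\item $X$ is \ssmz{} in some complete compatible metric,
\item $X$ is contained in a \si compact set and is \ssmz{} in some compatible
metric,
\item $X$ is \ssmz{} in every compatible metric.
\end{enum}
\end{prop}
\begin{proof}
(i)\Implies(ii) follows from Lemma~\ref{small}(i) and (ii). (ii)\Implies(iii)
holds because any two compatible metrics are uniformly equivalent on a compact
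set. (iii)\Implies(i) is trivial.
\end{proof}

When we call a subset of $\G$ \ssmz{} without naming a metric, we mean that it
satisfies these conditions. This property is preserved by continuous mappings
between Polish spaces, since they are uniformly continuous on compact sets. In
particular, it is preserved by the inversion of $\G$. For each $\eps$ and each
compatible metric, such a set is covered by countably many compact $\eps$-small
sets.

\section{\ssmz{} sets are meager-additive}

In this section we prove the easier half of Theorem~\ref{thm:A}. The following is
proved in~\cite[Section 4]{Z22}, by means of a lemma from~\cite{HZa}, when the
space acted upon is locally compact. We follow that argument, but keep track of
only finitely many open sets at each step. Compactness is then needed only on the
side of the acting set.

\begin{thm}\label{action}
Let $\G$ act continuously on a second countable space $Z$. If $X\subs\G$ is
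\ssmz{} and $M\subs Z$ is meager, then there is a \si compact set $F\sups X$
such that $FM$ is meager.
\end{thm}
\begin{proof}
Let $\seq{K_n}$ be an increasing sequence of nonempty compact sets covering $X$,
and $\seq{P_n}$ an increasing sequence of closed nowhere dense sets covering $M$.
Let $\seq{W_n}$ list a base of $Z$ consisting of nonempty sets, each of them
infinitely often. We construct numbers $\eps_n>0$ and finite families
$\mc V_n\ni W_n$ of nonempty open sets such that
\begin{equation}\label{step}
\forall V\in\mc V_n\ \ \forall E\subs K_n\quad
\bigl(\diam E\leq\eps_n\Implies
\exists V'\in\mc V_{n+1}\ \ V'\subs V\setminus EP_n\bigr).
\end{equation}
Let $\mc V_0=\{W_0\}$ and suppose that $\mc V_n$ is given. For $V\in\mc V_n$ and
$y\in K_n$ there is $z\in V$ with $y^{-1}z\notin P_n$. By continuity there are
open sets $O\ni y$ and $V'\ni z$ such that $V'\subs V\setminus OP_n$. For each
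$V$, finitely many of the sets $O$ cover $K_n$. Let $\eps_n$ be a common Lebesgue
number of these finitely many covers. Let $\mc V_{n+1}$ consist of $W_{n+1}$ and
of the sets $V'$ associated with the members of the covers. Then~\eqref{step}
holds.

Cover $X$ by countably many compact $\eps$-small sets, each contained in some
$K_j$, and let $F$ be their union. It is enough to show that $LP_i$ is nowhere
dense for each of these sets $L\subs K_j$ and each $i$. Given a basic set $W$,
choose $k\geq\max(i,j)$ with $W_k=W$. Write $L=\bigcup_{k\leq n<l}E_n$ with
$\diam E_n\leq\eps_n$. Applying~\eqref{step} for $n=k,\dots,l-1$, we get a
nonempty open subset of $W$ that misses $\bigcup_{k\leq n<l}E_nP_n\sups LP_i$.
\end{proof}

\section{Meager-additive sets are \ssmz{}}\label{sec:main}

In this section we construct a nowhere dense set that detects sharp measure zero,
and complete the proof of Theorem~\ref{thm:A}. Until Theorem~\ref{main}, the
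group $\G$ is assumed not to be discrete.

\subsection*{A sieve}

Fix a dense sequence $\seq{q_n}$ in $\G$. We choose elements $c_n\neq1$ and
numbers $r_n>0$ recursively, in the order $c_0,r_0,c_1,r_1,\dots$. Write
\[
s_n=\norm{c_n},\qquad
C_n=\{c_0^{e_0}c_1^{e_1}\cdots c_{n-1}^{e_{n-1}}:e\in2^n\},\qquad C_0=\{1\}.
\]
We require that
\begin{align}
&10s_{n+1}\leq r_n\leq s_n/10,\label{P1}\\
&(d+\rho)(p,pc_n)\leq2^{-n}\quad\text{for all }p\in C_n.\label{P2}
\end{align}
This is possible because $1$ is not isolated. Moreover, \emph{each $r_n$ may be
taken as small as we wish, depending on all previous choices}. Each of the two
applications will use this freedom.

By~\eqref{P1} we have $\sum_{j\geq k}s_j\leq2s_k$. By~\eqref{P2} the closure $C$
of the increasing union $\bigcup_nC_n$ is compact. Define the \emph{holes}
$H_n=B(q_n,2r_n)$ and the set
\[
S_0=\{z\in\G:\forall n\ d(z,q_n)>r_n\ \text{ and }\
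\forall^\infty n\ d(z,q_n)\geq4r_n\}.
\]
We call the closure $S$ of $S_0$ a \emph{sieve}. It misses a neighborhood of each
$q_n$, so it is nowhere dense. It is nonempty by part (ii) of the next lemma with
$k=0$. The lemma is similar to one used in~\cite{HZa} to construct invariant
submeasures; see~\cite[Section 2]{HZi}.

\begin{lem}\label{steer}
Let $g\in\G$ and $k\in\omega$.
\begin{enum}
\item For each $l>k$ there is $p\in C_l$ such that $\norm p\leq2s_k$ and
$d(gp,q_n)\geq4r_n$ whenever $k\leq n<l$.
\item There is $c\in C$ such that $\norm c\leq2s_k$ and $d(gc,q_n)\geq4r_n$ for
all $n\geq k$.
\end{enum}
\end{lem}
\begin{proof}
Put $p_k=1$. Suppose that $n\geq k$ and $p_n\in C_n$ is defined. Since
$d(gp_n,gp_nc_n)=s_n$, we can choose $p_{n+1}\in\{p_n,p_nc_n\}$ with
$d(gp_{n+1},q_n)\geq s_n/2\geq5r_n$. For $l>n$ we have
$d(gp_l,gp_{n+1})\leq2s_{n+1}<r_n$. Hence $p=p_l$ satisfies (i). The limit
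$c=\lim p_l$ exists by~\eqref{P2} and satisfies (ii).
\end{proof}

The main property of a sieve is that, locally and at any fixed resolution, it
omits only finitely many holes.

\begin{lem}\label{sieve}
For every open set $W$ that meets $S$ there are $y\in\G$ and $N\in\omega$ such
that for all $l>N$
\[
B(y,5s_N)\subs(S\cap W)B(2s_l)\cup\bigcup_{N\leq n<l}H_n.
\]
\end{lem}
\begin{proof}
Pick $y\in S_0\cap W$, and pick $n_0$ such that $d(y,q_n)\geq4r_n$ for all
$n\geq n_0$. If $N$ is large enough, then $B(y,7s_N)\subs W$ and
\begin{equation}\label{room}
d(y,q_n)>r_n+7s_N\quad\text{for all }n<N.
\end{equation}
Indeed, for the finitely many $n<n_0$ this follows from $s_N\to0$, and for
$n_0\leq n<N$ it follows from $7s_N<r_n$.

Let $l>N$ and suppose that $z\in B(y,5s_N)$ is not in $\bigcup_{N\leq n<l}H_n$.
Lemma~\ref{steer}(ii) gives $c\in B(2s_l)$ such that $d(zc,q_n)\geq4r_n$ for all
$n\geq l$. We have $zc\in B(y,7s_N)\subs W$, so $d(zc,q_n)>r_n$ for $n<N$
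by~\eqref{room}. For $N\leq n<l$ we have $d(zc,q_n)>2r_n-2s_l>r_n$. Thus
$zc\in S_0\cap W$, and $z\in(S\cap W)B(2s_l)$.
\end{proof}

\subsection*{Translates of a sieve}

\begin{prop}\label{key}
For every $\eps$ there is a sieve $S$ with the following property. If $X\subs\G$
and $X^{-1}S$ is meager, then $X$ is a countable union of sets that have compact
closure and are $\eps$-small in the metric $\rho$.
\end{prop}
\begin{proof}
We may assume that $\eps_n\to0$. Let $\del$ be given by Lemma~\ref{small}(iii)
for $m_n=2^n$. Construct $S$ with each $r_n$ so small that the $\rho$-diameter of
$H_n$ is at most $\del_n$.

Suppose that $X^{-1}S\subs\bigcup_jP_j$, where the sets $P_j$ are closed and
nowhere dense. For each $x\in X$ we have $S\subs\bigcup_jxP_j$. By the Baire
category theorem in $S$, there are $j$ and a set $W$ from a fixed countable base
such that $\emptyset\neq S\cap W\subs xP_j$. Let $y$ and $N$ be given by
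Lemma~\ref{sieve} for $W$. There is also a point $v$ in a fixed countable dense
set such that $xv\in B(y,s_N)$. Therefore $X$ is covered by countably many sets
of the form
\[
L=\{x\in\G:S\cap W\subs xP\ \text{ and }\ xv\in B(y,s_N)\},
\]
where $P$ is closed nowhere dense and $W,y,N$ are as in Lemma~\ref{sieve}. Fix
such a set $L$.

Let $k>N$. For each $p\in C_k$ choose $b_p\in B(s_k)$ such that $u_p=vpb_p$ is
not in $P$. Then choose $l>k$ so large that $B(u_p,2s_l)\cap P=\emptyset$ for all
$p\in C_k$. We claim that
\begin{equation}\label{cover}
L\subs\bigcup_{k\leq n<l}\ \bigcup_{p\in C_k}H_nu_p^{-1}.
\end{equation}
Let $x\in L$. By Lemma~\ref{steer}(i) there is $p\in C_k$ such that
$\norm p\leq2s_N$ and $d(xvp,q_n)\geq4r_n$ for $N\leq n<k$. Put $z=xu_p$. Then
\[
d(z,y)\leq s_N+2s_N+s_k\leq5s_N,\qquad
d(z,q_n)\geq4r_n-s_k>2r_n\quad(N\leq n<k).
\]
The ball $B(z,2s_l)=xB(u_p,2s_l)$ misses $xP$, and hence it misses $S\cap W$. By
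Lemma~\ref{sieve}, $z\in H_n$ for some $n$ with $N\leq n<l$. The second
inequality above shows that $n\geq k$. This proves~\eqref{cover}.

The set $H_nu_p^{-1}$ has $\rho$-diameter at most $\del_n$, and
$\abs{C_k}\leq2^n$ for $n\geq k$. So~\eqref{cover} and Lemma~\ref{small} show
that $L$ is $\eps$-small, and thus totally bounded, in $\rho$.

It remains to show that $L$ is totally bounded in $d$. Since $vC$ is compact, the
numbers
\[
\theta_k=\sup\{\norm{aga^{-1}}:a\in vC,\ \norm g\leq2s_k\}
\]
tend to $0$. Let $k\leq n<l$ and $p\in C_k$, and put $a=vp\in vC$. A point of
$H_nu_p^{-1}$ has the form
\[
q_nwb_p^{-1}a^{-1}=(q_na^{-1})\cdot a(wb_p^{-1})a^{-1},
\qquad\norm w\leq2r_n.
\]
As $\norm{wb_p^{-1}}\leq2r_n+s_k\leq2s_k$, we get
$H_nu_p^{-1}\subs B(q_na^{-1},\theta_k)$. By~\eqref{cover}, finitely many
$d$-balls of radius $\theta_k$ cover $L$, and this holds for every $k>N$.
\end{proof}

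The next theorem contains Theorem~\ref{thm:A}. It extends all four conditions
of~\cite[Theorem 5.1]{Z19} to arbitrary Polish groups.

\begin{thm}\label{main}
Let $\G$ be a Polish group and $X\subs\G$. The following are equivalent.
\begin{enum}
\item $X$ is \ssmz{},
\item $XM$ is meager for every meager $M$,
\item $MX$ is meager for every meager $M$,
\item for every meager $M$ there is a \si compact $F\sups X$ such that $FMF$ is
meager,
\item for every meager $M$ there is a \si compact $F\sups X$ such that
$FM\neq\G$.
\end{enum}
\end{thm}
\begin{proof}
If $\G$ is discrete, all five conditions hold trivially, so suppose that it is
not.

(i)\Implies(iv): Theorem~\ref{action} gives a \si compact $F_1\sups X$ such that
$F_1M$ is meager. Applied to $X^{-1}$ and $(F_1M)^{-1}$, it gives a \si compact
$F_2\sups X^{-1}$ such that $F_1MF_2^{-1}$ is meager. Take $F=F_1\cap F_2^{-1}$.

(iv)\Implies(iii) and (iv)\Implies(v) are clear.

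(v)\Implies(ii) is proved as in~\cite{Z19,Z22}. We may assume that $M$ is
$F_\sigma$. Let $Q$ be countable and dense, and choose a \si compact $F\sups X$
and $z\notin FMQ$. The set $FM$ is $F_\sigma$, because a product of a compact set
and a closed set is closed. It misses the dense set $zQ^{-1}$, so it is meager.

(iii)\Implies(i): For every sieve $S$, the set $X^{-1}S=(S^{-1}X)^{-1}$ is
meager. By Proposition~\ref{key} and Lemma~\ref{small}(i), $X$ is contained in a
\si compact set and is \ssmz{} in $\rho$. Now use Proposition~\ref{metric}.

(ii)\Implies(i): The set $X^{-1}$ satisfies (iii), so it is \ssmz{}, and hence so
is $X$.
\end{proof}

\begin{coro}
Let $\G$ and $\mathbb H$ be Polish groups and let $X\subs\G$ be meager-additive.
\begin{enum}
\item If $f:\G\to\mathbb H$ is continuous, then $f(X)$ is meager-additive.
\item If $Y\subs\mathbb H$ is meager-additive, then $X\times Y$ is
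meager-additive in $\G\times\mathbb H$.
\end{enum}
\end{coro}
\begin{proof}
(i) holds because \ssmz{} is preserved by $f$. By (i), the sets $X\times\{1\}$
and $\{1\}\times Y$ are meager-additive in $\G\times\mathbb H$. Hence so is their
group product $X\times Y$.
\end{proof}

\section{The Galvin--Mycielski--Solovay Theorem}

In this section we prove Theorem~\ref{thm:B}. Following~\cite{HZa}, we look for
what is there called an anti-GMS set. A sieve with small enough holes turns out
to be one, up to inversion. The reason is that, without local compactness, a
small translation moves finitely many holes off themselves.

\begin{lem}\label{twosides}
Suppose that $\G$ is not locally compact. For every $s>0$ there is $t>0$ such
that $B(s)\not\subs FB(t)\cup B(t)F$ for every finite $F\subs\G$.
\end{lem}
\begin{proof}
The set $B(s/2)$ is closed and symmetric. If it were totally bounded in $d$, it
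would also be totally bounded in $\rho$, and hence compact. So there are $t>0$
and points $x_i\in B(s/2)$, $i\in\omega$, with $d(x_i,x_j)>2t$ for $i\neq j$.

Suppose that $B(s)\subs FB(t)\cup B(t)F$ with $F$ finite. All points
$x_i^{-1}x_j$ lie in $B(s)$. For a fixed $i$ their mutual $d$-distances exceed
$2t$, so at most $\abs F$ of them lie in $FB(t)$. Hence there is $j$ such that
$x_i^{-1}x_j\in B(t)F$ for all $i=0,\dots,\abs F$. Two of these points, say those
with indices $i\neq i'$, lie in the same set $B(t)f$. Thus
\[
2t\geq\rho(x_i^{-1}x_j,x_{i'}^{-1}x_j)=d(x_i,x_{i'})>2t,
\]
a contradiction.
\end{proof}

\begin{prop}\label{anti}
If $\G$ is not locally compact, then there is a sieve $S$ with the following
property. For every sequence $\seq{U_n}$ of neighborhoods of $1$ there are
$g_n\in\G$ such that
\[
(S\cap W)\cdot\bigcup_{n\in\omega}U_ng_n=\G
\quad\text{for every open $W$ that meets $S$.}
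\]
\end{prop}
\begin{proof}
Construct $S$ with each $r_n$ so small that
\begin{enumerate}
\item[(a)] $B(s_n)\not\subs FB(4r_n)\cup B(4r_n)F$ for every finite $F$,
\item[(b)] $aB(2r_n)a^{-1}\subs B(2r_i)$ whenever $i<n$ and $a=q_i^{-1}q_n$.
\end{enumerate}
Lemma~\ref{twosides} allows us to arrange (a). By (b), for $i\leq n$ we have
\begin{equation}\label{holes}
H_i^{-1}H_n=B(2r_i)q_i^{-1}q_nB(2r_n)\subs B(4r_i)q_i^{-1}q_n,
\qquad H_n^{-1}H_i\subs q_n^{-1}q_iB(4r_i).
\end{equation}

Let $W$ be an open set that meets $S$. Take $y$ and $N$ from Lemma~\ref{sieve}
and put $V=B(y,s_N)$. We claim that for every neighborhood $U$ of $1$ there is
$g\in\G$ such that
\begin{equation}\label{two}
V\subs(S\cap W)U\cup(S\cap W)Ug^{-1}.
\end{equation}
Choose $l>N$ with $B(2s_l)\subs U$. Put $H=\bigcup_{N\leq n<l}H_n$ and
$F=\{q_i^{-1}q_n:N\leq i,n<l\}$. By~\eqref{holes},
$H^{-1}H\subs FB(4r_N)\cup B(4r_N)F$. So (a) gives $g\in B(s_N)\setminus H^{-1}H$.
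If $z\in V$, then $z$ and $zg$ both lie in $B(y,5s_N)$, and they do not both lie
in $H$. By Lemma~\ref{sieve}, one of them lies in $(S\cap W)U$. This
proves~\eqref{two}.

The set $V$ has nonempty interior and does not depend on $U$. Choose points $h_i$
with $\G=\bigcup_{i\in\omega}Vh_i$. Now let $\seq{U_n}$ be given. To each pair
$(W,i)$, where $W$ is a member of a countable base that meets $S$ and
$i\in\omega$, assign its own two indices $n\neq n'$. Take $g$ from~\eqref{two}
for $U=U_n\cap U_{n'}$, and put $g_n=h_i$ and $g_{n'}=g^{-1}h_i$. Then
$Vh_i\subs(S\cap W)(U_ng_n\cup U_{n'}g_{n'})$, and the proposition follows.
\end{proof}

The remaining step is the transfinite construction from~\cite{HWZ,HZa}. It uses
two standard facts, both immediate under the Continuum Hypothesis. A nonempty
Polish space is not covered by fewer than $\cov(\MM)$ nowhere dense sets, and
every separable metric space of cardinality less than $\cov(\MM)$ is \smz{}.

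\begin{proof}[Proof of Theorem~\ref{thm:B}]
The locally compact case is the theorem of Kysiak and Fremlin. Suppose that $\G$
is not locally compact, and let $S$ be given by Proposition~\ref{anti}. Let
$\{z_\alpha:\alpha<\mathfrak c\}$ list $\G$ and let
$\{\eps^\alpha:\alpha<\mathfrak c\}$ list all sequences of positive numbers.
Apply the proposition to $U^\alpha_n=\{g:\norm g<\eps_n^\alpha\}$ to obtain an
open set $O_\alpha=\bigcup_nU_n^\alpha g_n^\alpha$.

For every $z\in\G$ and every open $W$ that meets $S$ we have
$z\in(S\cap W)O_\alpha$, that is, $O_\alpha$ meets $(S\cap W)^{-1}z$. Hence
$O_\alpha\cap S^{-1}z$ is open and dense in the nonempty Polish space $S^{-1}z$.
As $\cov(\MM)=\mathfrak c$, we can choose
\[
x_\alpha\in S^{-1}z_\alpha\cap\bigcap_{\beta\leq\alpha}O_\beta.
\]
Let $X=\{x_\alpha:\alpha<\mathfrak c\}$. Clearly $SX=\G$.

Given $\eps$, take $\alpha$ such that $\eps^\alpha_n=\eps_{2n}/2$ for all $n$.
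Then $O_\alpha$ is a union of sets of $\rho$-diameters at most $\eps_{2n}$. The
set $X\setminus O_\alpha$ has cardinality less than $\cov(\MM)$, so it is covered
by sets of $\rho$-diameters at most $\eps_{2n+1}$. Thus $X$ is \smz{} in $\rho$.
Therefore $X^{-1}$ is \smz{} in $d$, while $X^{-1}S^{-1}=\G$ and $S^{-1}$ is
nowhere dense.
\end{proof}

\section{$\EE$-additive and null-additive sets}\label{sec:haar}

In this section we prove Theorems~\ref{thm:C} and~\ref{thm:D}. The group $\G$ is
now locally compact, and $\mu$ is a left Haar measure. Both theorems are trivial
for discrete groups, so we assume that $\G$ is not discrete; then $\mu$ has no
atoms. Recall that inversion preserves null sets. Diameters refer to $d$ unless
stated otherwise.

We work in the real space $L^2(\mu)$, with inner product $(\cdot,\cdot)$ and norm
$\norm\cdot_2$. The operators $(\lambda_xf)(z)=f(x^{-1}z)$ are isometries, and
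$x\mapsto\lambda_xf$ is continuous. If $0<\mu(A)<\infty$, we write
$u_A=1_A/\mu(A)$.

\subsection*{Almost orthogonal translates}

The arguments of Shelah~\cite{Shelah} and Pawlikowski~\cite{Paw} in $\Cset$ rest
on sets with independent translates. The following lemma is a substitute that is
available in every locally compact Polish group. Its point is that the bound does
not depend on $r$.

\begin{lem}\label{orth}
Let $H$ be a compact set with $\mu(H)>0$, and let $0<p<1$ and $a,r>0$. There is a
compact set $A\subs H$ with $\frac p2\mu(H)\leq\mu(A)\leq p\mu(H)$ such that,
whenever $\norm f_2\leq1$, the set
\[
\{x\in\G:(f,\lambda_x(u_A-u_H))\geq a\}
\]
is covered by at most $2/(a^2\mu(A))$ sets of diameter at most $r$.
\end{lem}
\begin{proof}
Partition $H$ into Borel sets $Q_1,\dots,Q_J$ of $\rho$-diameter less than $r/2$.
Then $tQ_i\cap Q_i=\emptyset$ whenever $\norm t\geq r/2$. Put $T=HH^{-1}$ and
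$\eta=a^2/(4J^2)$. We choose Borel sets $A_j\subs Q_j$ with
$\mu(A_j)=p\mu(Q_j)$ recursively, so that the functions
$g_j=(1_{A_j}-p1_{Q_j})/(p\mu(H))$ satisfy
\begin{equation}\label{cross}
\abs{(\lambda_tg_i,g_j)}\leq\eta\quad\text{for all $i<j$ and $t\in T$.}
\end{equation}
Whatever $A_j$ is, we have $\norm{g_j}_2\leq R$, where $R=1/(p\sqrt{\mu(H)})$.
The set $\{\lambda_tg_i:t\in T,\ i<j\}$ is compact in $L^2(\mu)$, so it lies
within distance $\eta/R$ of a finite set of simple Borel functions. Partition
$Q_j$ into finitely many Borel pieces on which all these functions are constant.
Let $A_j$ contain exactly the proportion $p$ of the measure of each piece. Then
$g_j$ is orthogonal to the simple functions, and~\eqref{cross} follows.

If $t\notin T$, then $tH\cap H=\emptyset$, so~\eqref{cross} holds for all
$t\in\G$. Since $(\lambda_tg_i,g_j)=(\lambda_{t^{-1}}g_j,g_i)$, it also holds for
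$i>j$. For $\norm t\geq r/2$ we have $(\lambda_tg_i,g_i)=0$. Let
$A'=\bigcup_jA_j$. The function $g'=\sum_jg_j=u_{A'}-u_H$ therefore satisfies
$\abs{(\lambda_tg',g')}\leq a^2/4$ whenever $\norm t\geq r/2$. Choose a compact
$A\subs A'$ with $\mu(A'\setminus A)$ so small that $\mu(A)\geq\frac p2\mu(H)$
and that $g=u_A-u_H$ satisfies
\[
\abs{(\lambda_tg,g)}\leq a^2/2\quad\text{whenever }\norm t\geq r/2.
\]
Note that $\norm g_2^2=1/\mu(A)-1/\mu(H)\leq1/\mu(A)$.

Let $\norm f_2\leq1$. Suppose that $x_1,\dots,x_m$ have mutual distances at least
$r/2$ and $(f,\lambda_{x_i}g)\geq a$ for all $i$. Then
\[
m^2a^2\leq\Bigl\lVert\sum_i\lambda_{x_i}g\Bigr\rVert_2^2
\leq\frac m{\mu(A)}+\frac{m^2a^2}2,
\]
so $m\leq2/(a^2\mu(A))$. The balls of radius $r/2$ around the points of a maximal
such family form the required cover.
\end{proof}

\subsection*{$\EE$-additive sets}

Together with Theorem~\ref{main}, the following yields Theorem~\ref{thm:C}.

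\begin{thm}\label{mainE}
For $X\subs\G$, the following are equivalent.
\begin{enum}
\item $X$ is \ssmz{},
\item $X$ is $\EE$-additive,
\item for every $E\in\EE$ there is a \si compact $F\sups X$ such that
$FE\in\EE$.
\end{enum}
\end{thm}
\begin{proof}
(i)\Implies(iii): Cover $E$ by an increasing sequence of compact null sets $E_n$.
By compactness and outer regularity there is $\eps$ such that
$\mu(B(\eps_n)E_n)\leq2^{-n}$ for all $n$. Let $L$ be compact and $\eps$-small.
For each $k\geq i$ the set $LE_i$ is covered by finitely many sets
$x_nB(\eps_n)E_n$ with distinct indices $n\geq k$, so $\mu(LE_i)\leq2^{1-k}$.
Thus $LE_i$ is a compact null set. Let $F$ be a countable union of such sets $L$
that covers $X$.

(iii)\Implies(ii) is trivial.

(ii)\Implies(i): Fix $\eps$, and let $\del$ be given by Lemma~\ref{small}(iii)
for $m_n=2^{4n+9}$. Normalize $\mu$ so that some compact set $A_0$ has measure
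$1$. Given $A_n$, let $A_{n+1}$ be the set provided by Lemma~\ref{orth} for
$H=A_n$, $p=\frac12$, $a=2^{-n-3}$ and $r=\del_n$. Then
$4^{-n}\leq\mu(A_n)\leq2^{-n}$, and $E=\bigcap_nA_n$ is a compact null set. For
$\norm f_2\leq1$ put
\[
\alpha_n(f,x)=(f,\lambda_xu_{A_n})=\int f(xz)u_{A_n}(z)\,d\mu(z)
\]
and
\[
Z_n(f)=\{x\in\G:\alpha_{n+1}(f,x)-\alpha_n(f,x)\geq2^{-n-3}\}.
\]
The set $Z_n(f)$ is covered by at most $2\cdot4^{n+3}\cdot4^{n+1}=m_n$ sets of
diameter at most $\del_n$. Since $\sum_n2^{-n-3}=\frac14$, for $k<l$ we have
\begin{equation}\label{jump}
\alpha_l(f,x)-\alpha_k(f,x)\geq\tfrac14\ \Implies\
x\in\bigcup_{k\leq n<l}Z_n(f).
\end{equation}

Let $\nu$ be the weak limit of a subsequence of the probability measures
$u_{A_n}\,d\mu$ on $A_0$. Then $\nu(A_n)=1$ for all $n$, so $\nu(E)=1$. By (ii),
$XE$ is covered by an increasing sequence of compact null sets $F_j$. For
$x\in X$ we have $E\subs\bigcup_jx^{-1}F_j$. Hence $X$ is covered by the sets
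\[
L_j=\{x\in\G:\nu(x^{-1}F_j)\geq\tfrac34\}.
\]
It remains to show that each $L_j$ is $\eps$-small.

Fix $j$ and $k$. Choose a continuous $f:\G\to[0,1]$ with compact support such
that $f=1$ on $F_j$ and $\int f\,d\mu\leq4^{-k-1}$. Then $\norm f_2\leq1$, and
$\alpha_k(f,x)\leq\frac14$ for all $x$. As $f$ is uniformly continuous in $d$,
the functions $z\mapsto f(xz)$, $x\in\G$, are equicontinuous. By the
Arzel\`a--Ascoli theorem their restrictions form a totally bounded subset of
$C(A_0)$. Hence there is $l>k$ such that
\[
\Bigl\lvert\alpha_l(f,x)-\int f(xz)\,d\nu(z)\Bigr\rvert\leq\tfrac14
\quad\text{for all }x\in\G.
\]
For $x\in L_j$ the integral is at least $\frac34$, so
$\alpha_l(f,x)\geq\frac12$. By~\eqref{jump},
$L_j\subs\bigcup_{k\leq n<l}Z_n(f)$, and Lemma~\ref{small}(iii) applies.
\end{proof}

\subsection*{Null-additive sets}

A separable metric space has \emph{strict measure zero} if for every $\eps$ there
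are families $\mc U_n$, each consisting of at most $n$ sets of diameter at most
$\eps_n$, such that every point lies in $\bigcup\mc U_n$ for all but finitely
many $n$. By~\cite[Section 3]{Z26}, this is equivalent to the original
definition, which asks that all packing measures vanish. For subsets of $\G$ the
property does not depend on the metric~\cite[Section 6]{Z26}.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Sets of strict measure zero are null-additive by~\cite[Section 6]{Z26}. They are
\ssmz{} by Lemma~\ref{small}(i) and (iii), and hence meager-additive by
Theorem~\ref{main}. So it suffices to show that a null-additive set $X$ has
strict measure zero. We follow the plan of Shelah's proof for
$\Cset$~\cite{Shelah}, with Lemma~\ref{orth} in place of independence.

Fix $\eps$. Put $m_n=(n+1)8^{n+1}$ and $\del_n=\min\{\eps_i:i<m_{n+1}\}$. Let $H$
be a compact set with nonempty interior, and normalize $\mu$ so that $\mu(H)=1$.
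Let $A_n\subs H$ be given by Lemma~\ref{orth} for $p=2^{-n-1}$, $a=2^{-n}$ and
$r=\del_n$. Choose open sets $O_n\sups A_n$ with $\mu(O_n)\leq2^{-n}$. The set
$N=\bigcap_k\bigcup_{n\geq k}O_n$ is null, and hence so is $XN$.

In each nonempty member of a countable base choose a compact set $K$ of positive
measure that misses $XN$. Replacing $K$ with the support of the restriction of
$\mu$ to $K$, we may assume that all nonempty relatively open subsets of $K$ have
positive measure. Let $\seq{Y_j}$ list all nonempty intersections of these sets
$K$ with basic open sets, and put $f_j=-1_{Y_j}/\sqrt{\mu(Y_j)}$. Define
\[
Z_n=\bigcup_{j\leq n}\{x\in\G:(f_j,\lambda_x(u_{A_n}-u_H))\geq2^{-n}\}.
\]
This set is covered by a family of at most $(n+1)\cdot2\cdot4^n\cdot2^{n+2}=m_n$
sets of diameter at most $\del_n$.

Let $x\in X$. One of the sets $K$ is contained in $xH$. It misses $xN$, so it is
the union of the closed sets $K\setminus\bigcup_{n\geq k}xO_n$, $k\in\omega$. By
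the Baire category theorem there are $j$ and $k$ such that $Y_j\subs xH$ and
$Y_j\cap xA_n=\emptyset$ for all $n\geq k$. For these $n$,
\[
(f_j,\lambda_x(u_{A_n}-u_H))=\sqrt{\mu(Y_j)}>0.
\]
Therefore $x\in Z_n$ for all but finitely many $n$.

For $m_n\leq i<m_{n+1}$ let $\mc U_i$ be the above cover of $Z_n$, and for
$i<m_0$ let $\mc U_i=\emptyset$. These families witness that $X$ has strict
measure zero.
\end{proof}

\section{Remarks}

\subsection*{One-sided metrics}

Strong measure zero in a group is usually taken with respect to $d$. For sharp
measure zero this convention gives the right class precisely when $d$ is
complete, at least under the Continuum Hypothesis.

\begin{prop}\label{cli}
Assume the Continuum Hypothesis. The meager-additive subsets of a Polish group
$\G$ are exactly the sets that are \ssmz{} in $d$ if and only if $d$ is complete.
\end{prop}
\begin{proof}
If $d$ is complete, apply Theorem~\ref{thm:A}. Otherwise let $Z$ be the
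completion of $(\G,d)$, in which $\G$ is a proper dense $G_\delta$ subset. Left
translations extend to isometries of $Z$ that preserve $\G$. Every orbit is
dense, because $d(gh^{-1}z,g)=d(z,h)$ for $g,h\in\G$ and $z\in Z$. Hence
$Z\setminus\G$ is dense, and so $\G$ is not $F_\sigma$ in $Z$. By Hurewicz's
theorem~\cite[21.18]{Kechris} there is a Cantor set $K\subs Z$ such that
$K\setminus\G$ is countable and dense in $K$.

Under the Continuum Hypothesis there are an uncountable \ssmz{} set
$Y\subs\Cset$ and a countable set $Q\subs\Cset$ such that $Y\setminus U$ is
countable for every open $U\sups Q$. Indeed, the $\gamma$-set of Galvin and
Miller~\cite{GM} is such a set, see~\cite[Section 6]{Z19}. We may enlarge $Q$ so
that it is dense. As $\Cset$ is countable dense homogeneous, there is a
homeomorphism $h:\Cset\to K$ with $h(Q)=K\setminus\G$. The set
$X=h(Y\setminus Q)\subs\G$ is uncountable, and it is \ssmz{} in $d$ because $h$
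is uniformly continuous. It meets every compact subset of $\G$ in a countable
set, so it is not contained in a \si compact subset of $\G$. By
Theorem~\ref{main} it is not meager-additive.
\end{proof}

\subsection*{Pawlikowski's theorem}

Pawlikowski~\cite{Paw} described the \smz{} subsets of $\Cset$ by means of closed
null sets. The proof of Theorem~\ref{mainE} extends his description.

\begin{prop}
A subset $X$ of a locally compact Polish group is \smz{} if and only if $XE$ is
Haar null for every $E\in\EE$.
\end{prop}
\begin{proof}
We may assume that the group is not discrete. Let $X$ be \smz{} and $E\in\EE$.
Take $E_n$ and $\eps$ as in the proof of (i)\Implies(iii) in
Theorem~\ref{mainE}. There are points $x_n$ such that each point of $X$ lies in
infinitely many of the balls $x_nB(\eps_n)$. Each point of $XE$ then lies in
infinitely many of the sets $x_nB(\eps_n)E_n$, so $XE$ is null.

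Conversely, fix $\eps$ and use the notation from the proof of (ii)\Implies(i).
Choose an open $O\sups XE$ with $\mu(O)\leq\frac14$, and let $f=1_O$. If
$x\in X$, then $\alpha_0(f,x)\leq\frac14$. By compactness, $xA_l\subs O$ for some
$l>0$, so that $\alpha_l(f,x)=1$. By~\eqref{jump}, $X\subs\bigcup_nZ_n(f)$. The
enumeration in the proof of Lemma~\ref{small}(iii) turns this into a cover of $X$
by sets of diameters at most $\eps_n$.
\end{proof}

\subsection*{The hypothesis in Theorem~\ref{thm:B}}

Some assumption beyond ZFC is necessary. The Borel Conjecture, which is
consistent by~\cite{Laver}, implies that all separable \smz{} spaces are
countable~\cite{Carlson}. It therefore implies the Galvin--Mycielski--Solovay
Theorem in every Polish group. Proposition~\ref{anti} is a theorem of ZFC, and we
do not know whether it can yield counterexamples under the weakest possible
assumption.

\begin{question}
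Suppose that the Galvin--Mycielski--Solovay Theorem holds in some Polish group
that is not locally compact. Does the Borel Conjecture follow?
\end{question}

\end{document}
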